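\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\cyl}{cyl}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}{\frac{1}{|A|}\int_A}
\newcommand{\Ha}{\textbf{(H$\alpha$)}}
\newcommand{\Hk}{\textbf{(H$\kappa$)}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\ZZ{\mathbb{Z}}
\def\HH{\mathcal{H}^{d-1}}
\def\CC{\mathcal{C}}

\title{Large deviations and laws of large numbers for maximal flows
through cylinders of any orientation and height in first passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
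\maketitle

\noindent
{\bf Abstract.} Give the edges of $\ZZ^d$, $d\geq2$, i.i.d.\ capacities with an
arbitrary distribution on $[0,\infty)$. Let $\phi_n$ be the maximal flow from the
bottom to the top of a cylinder of basis $nA$ and height $2h(n)$, where the
hyperrectangle $A$ has any orientation. We identify the rate function of the lower
large deviations of $\phi_n$ in every regime of heights, from flat to
exponentially tall cylinders, with no moment condition. We also find the exact
order of the upper large deviations for unbounded capacities, in terms of one
parameter of their tail. We deduce a law of large numbers, and a necessary and
sufficient condition for the full large deviation principle at surface order with
this rate function. This settles the case of tilted cylinders in dimension
$d\geq3$ and three questions on moment conditions, which were left open by
Rossignol and Th\'eret.

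\section{Introduction}

In the model of Kesten \cite{Kes}, each edge of $\ZZ^d$ has a random capacity, and
one asks how much fluid can cross a large cylinder. Let the cylinder have basis
$nA$, of area $a_n$, and height $2h(n)$. The flow $\phi_n$ from its bottom to its
top is the least capacity of a surface separating these two faces. If the surface
is required to be attached to the boundary of $nA$, one gets a second flow
$\tau_n$, which is almost subadditive and therefore easier to study.

Rossignol and Th\'eret \cite{RT} proved a large deviation principle of speed $a_n$
for $\tau_n/a_n$. They transferred it to $\phi_n/a_n$ in two cases: flat cylinders
($h(n)=o(n)$), with all exponential moments, and cylinders parallel to the axes
with $\log h(n)=o(a_n)$, with one exponential moment. The second case rests on
reflections of the lattice, and the case of tilted cylinders in dimension $d\geq3$
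was left open \cite[Remark 6.3]{RT}. They also asked what remains true without an
exponential moment \cite[Remark 6.5]{RT}.

Parts of these problems have been solved since. For $d=2$, the same authors used
planar duality to treat tilted rectangles of subexponential height
\cite{RT2a,RT2b}. Their large deviation principle requires either an exponential
moment, or a finite mean and $h(n)/n\to\infty$. In any dimension, the dilations of
a fixed domain, which for cylinders means $h(n)=\alpha n$, are well understood.
Cerf and Th\'eret \cite{CT1,CT2,CT3} obtained the law of large numbers and the
order of the deviations under an exponential moment, and Dembin and Th\'eret
\cite{DT1,DT2} proved lower and upper large deviation principles for bounded
capacities. Without any moment, the law of large numbers is known for flat
cylinders \cite{RT18}. To our knowledge, neither a large deviation principle nor a
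law of large numbers was known for general tilted cylinders with $d\geq3$ and
$h(n)/n\to\infty$, even for bounded capacities. The same goes for heights of order
$e^{\kappa a_n}$ with general $\kappa>0$.

Here we treat all dimensions, orientations, heights and distributions together. We
prove that the lower deviations of $\phi_n$ always have a convex rate function,
which we express through the rate function of $\tau$ (Theorem \ref{thm:lower}). We
show that for unbounded capacities the upper deviations have speed exactly
$\gamma_nh(n)a_n$, where $\gamma_n$ is the exponential decay rate of the tail of
the capacities on $[0,n^{d-1}]$ (Theorem \ref{thm:upper}). The full large
deviation principle holds with our rate function if and only if
$\gamma_nh(n)\to\infty$ (Theorem \ref{thm:ldp}). A law of large numbers follows
(Theorem \ref{thm:lln}).

Two arguments take the place of the reflections and of the moment conditions.
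First, in a tall cylinder, a surface of area $O(n^{d-1})$ does almost all of the
separating inside a window of height $O(n)$. There the divergence theorem bounds
its cost from below, for a norm built from the Laplace transform of $\tau$.
Second, for the upper deviations, we go around the clusters of large capacities
only when they have $O(1/\gamma_n)$ edges, and we cut through the others.

Sections \ref{sec:def} and \ref{sec:results} contain the definitions, the earlier
results that we use, and our statements. In section \ref{sec:cut} we build cutsets
along polyhedral surfaces, and in section \ref{sec:rate} we study the rate
function. Lower and upper deviations are treated in sections \ref{sec:lower} and
\ref{sec:upper}, and they are combined in section \ref{sec:final}.

\section{Definitions and notations}
\label{sec:def}

\subsection{Capacities and cutsets}

Let $d\geq2$. The nearest neighbour edges $e$ of $\ZZ^d$ carry i.i.d.\ capacities
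$t(e)\in[0,\infty)$ with distribution function $F$. We write $t$ for one such
variable, $\delta=\inf\{x:F(x)>0\}$, and $p_c(d)$ for the critical parameter of
bond percolation. The capacity of a set of edges $E$ is $V(E)=\sum_{e\in E}t(e)$.
An edge is \emph{in} $U\subset\RR^d$ if both its endpoints are. For
$S\subset\ZZ^d$, we denote by $\partial_US$ the set of edges in $U$ having exactly
one endpoint in $S$. The Euclidean norm of a vector $w$ is $|w|$. For a subset $P$
of a hyperplane, $|P|$ is its Hausdorff measure $\HH(P)$. The \emph{lattice
symmetries} are the linear maps that permute the coordinates and change their
signs.

\subsection{Flows through a cylinder}

A \emph{hyperrectangle} $A$ is a closed box of dimension $d-1$ in $\RR^d$. Let $v$
be a unit vector orthogonal to it, and
$$\cyl(A,h)=\{x+sv: x\in A,\ |s|\leq h\}.$$
For $x$ in the hyperplane of $A$, we call $s$ the \emph{height} of $x+sv$. The
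\emph{inner boundary} of the cylinder is the set of its vertices that have a
neighbour outside it. Such a vertex belongs to the \emph{bottom} (resp.\ the
\emph{top}) if an edge joining it to an outside neighbour meets $A-hv$ (resp.\
$A+hv$). A set $S$ of vertices of the cylinder is \emph{admissible} if it contains
the bottom and avoids the top. We write $\partial S$ for $\partial_{\cyl(A,h)}S$.
By the max-flow min-cut theorem, the maximal flow from the bottom to the top is
$$\phi(A,h)=\min\{V(\partial S): S\text{ admissible}\}.$$
The flow $\tau(A,h)$ is the same minimum over the sets $S$ that contain the inner
boundary vertices of negative height and avoid those of positive height. These are
the flows of \cite{RT}. Both are non-decreasing in the capacities, and
$\phi\leq\tau$ for $h>1$.

Given $A$, $v$ and a height function $h$, we put
$$a_n=n^{d-1}|A|,\qquad \phi_n=\phi(nA,h(n)).$$
For each $w\neq0$ we fix a $(d-1)$-dimensional unit cube $Q_w$, centred at $0$ and
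orthogonal to $w$. The gradient of a function on $A$ is seen as a vector of
$\RR^d$ orthogonal to $v$. The letters $c$ and $C$ denote positive constants that
do not depend on $n$ and may change from line to line.

\section{Background and main results}
\label{sec:results}

\subsection{Background}

We rely on three results about flows. For bounded capacities and a unit vector
$w$, the flow constant $\nu(w)$ is the limit of $\EE\,\tau(nQ_w,h(n))/n^{d-1}$,
for any $h(n)\to\infty$. If $t\equiv1$, it equals $\|w\|_1$
\cite[Lemma 4.1]{RT}. For general $F$, one defines $\nu(w)$ as the increasing
limit, as $b\to\infty$, of the flow constants of the capacities $\min(t(e),b)$. We
extend $\nu$ to $\RR^d$ by positive homogeneity.

\begin{thm}[\cite{RT18}, Theorem 2.4]
\label{bg:lln}
For every $F$ and every unit vector $w$, $\nu(w)$ is finite, and it is positive if
and only if $F(0)<1-p_c(d)$. Moreover $\phi(mQ_w,\sqrt m)/m^{d-1}\to\nu(w)$ almost
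surely as $m\to\infty$.
\end{thm}

\begin{thm}[\cite{RT}, sections 5.1--5.3 and Theorem 3.9]
\label{bg:tau}
For every $F$ and every unit vector $w$, there is a convex non-increasing function
$\mathcal I_w:[0,\infty)\to[0,\infty]$, finite on $(\delta\|w\|_1,\infty)$, such
that for every $A$ orthogonal to $w$, every $h(n)\to\infty$ and every
$\lambda\geq0$,
$$\lim_{n\to\infty}\frac{-1}{a_n}\log
\PP\big(\tau(nA,h(n))\leq(\lambda-n^{-1/2})a_n\big)=\mathcal I_w(\lambda).$$
If the capacities are bounded, then $\mathcal I_w>0$ on $[0,\nu(w))$.
\end{thm}

The third result is a form of Zhang's estimate \cite{Zhang} on the size of minimal
cutsets.

\begin{thm}[\cite{RT}, Proposition 4.2]
\label{bg:zhang}
Suppose that $F(0)<1-p_c(d)$. Let $E$ be a cutset of capacity $\phi(A,h)$ between
the bottom and the top of $\cyl(A,h)$, with as few edges as possible. There are
positive constants $\eps_0,C_1,C_2,t_0$, depending on $F$ and $d$, such that if
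$h>2\sqrt d$ and the sides of $A$ have length at least $t_0$, then for all $s$,
$$\PP\big(\card E\geq s\text{ and }\phi(A,h)\leq\eps_0s\big)\leq C_1he^{-C_2s}.$$
\end{thm}

\subsection{Hypotheses on the height and on the tail of the capacities}

Let $\gamma_n$ be the largest $\gamma\in(0,1]$ such that
\begin{equation}
\label{eq:gamma}
\PP(t>x)\leq e^{1-\gamma x}\qquad\text{for all }x\in[0,n^{d-1}].
\end{equation}
We always have $\gamma_n\geq n^{-(d-1)}$, and $\inf_n\gamma_n>0$ if and only if
$t$ has an exponential moment. We shall refer to the following conditions.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|}
\hline
Regime of the height & Height compared with the tail\\
\hline
\Ha\quad $h(n)\to\infty$ and $h(n)/n\to\alpha\in[0,\infty]$ &
\textbf{(T1)}\quad $\log(1/\gamma_n)=o(h(n))$\\
\Hk\quad $(\log h(n))/a_n\to\kappa\in[0,\infty)$ &
\textbf{(T2)}\quad $\gamma_nh(n)\to\infty$\\
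\hline
\end{tabular}
\end{center}

The left column only names the regime: any height function tending to infinity
satisfies it along a subsequence, unless $(\log h(n))/a_n\to\infty$, a case
covered by Theorem \ref{thm:lln}. Condition \textbf{(T2)} implies \textbf{(T1)}.
Whatever $F$ is, \textbf{(T1)} holds if $h(n)/\log n\to\infty$, and \textbf{(T2)}
holds if $h(n)/n^{d-1}\to\infty$.

\subsection{Results concerning the rate function}

For $w\neq0$, $\lambda\geq0$ and $\theta>0$, define
$$I(w,\lambda)=|w|\lim_{\mu\downarrow\lambda}\mathcal I_{w/|w|}(\mu/|w|),
\qquad
\psi_\theta(w)=\inf_{\lambda\geq0}\{\theta\lambda+I(w,\lambda)\},$$
and $\psi_\theta(0)=0$. The function $\psi_\theta$ is the analogue for flows of
the averaged surface tension of Wouts \cite{Wouts}. For $\alpha\in[0,\infty]$ and
a seminorm $f$ on $\RR^d$, let
$$M_\alpha(f)=\inf\Big\{\avg f(v-\nabla u):\ u:A\to\RR\text{ Lipschitz},\
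\|u\|_\infty\leq\alpha\Big\}.$$
We shall see that $\psi_\theta$ and $\nu$ are seminorms. Our results are stated in
terms of
$$K_\alpha(\lambda)=\sup_{\theta>0}\{M_\alpha(\psi_\theta)-\theta\lambda\},
\qquad
\Phi_{\alpha,\kappa}=\min\{\lambda\geq0:K_\alpha(\lambda)\leq\kappa\}.$$

\begin{prop}[Properties of $K_\alpha$]
\label{prop:K}
The following holds for every $F$.
\begin{itemize}
\item[(i)] $K_\alpha:[0,\infty)\to[0,\infty]$ is convex, non-increasing and
right-continuous. It vanishes exactly on $[M_\alpha(\nu),\infty)$, so that
$\Phi_{\alpha,0}=M_\alpha(\nu)$.
\item[(ii)] $K_0=I(v,\cdot)$. If $\alpha\geq d\diam(A)/2$, in particular if
$\alpha=\infty$, then
$$K_\alpha(\lambda)=\min_{w\cdot v=1}I(w,\lambda),\qquad
M_\alpha(\nu)=\min_{w\cdot v=1}\nu(w).$$
\item[(iii)] If the non-zero coordinates of $v$ all have the same absolute value,
then $K_\alpha=I(v,\cdot)$ for every $\alpha$.
\end{itemize}
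\end{prop}

\subsection{Results concerning $\phi$}

In the next four theorems, $d\geq2$, $F$ and $A$ are arbitrary.

\begin{thm}[Lower deviations for $\phi$]
\label{thm:lower}
Suppose that \Ha\ and \Hk\ hold. For all $0\leq\lambda<\lambda'$,
$$\limsup_{n\to\infty}\frac1{a_n}\log\PP(\phi_n\leq\lambda a_n)
\ \leq\ -(K_\alpha(\lambda)-\kappa)_+\ \leq\
\liminf_{n\to\infty}\frac1{a_n}\log\PP(\phi_n\leq\lambda'a_n).$$
In particular $-a_n^{-1}\log\PP(\phi_n\leq\lambda a_n)$ converges to
$(K_\alpha(\lambda)-\kappa)_+$ for every $\lambda\geq0$, except possibly at the
point $\inf\{\mu:K_\alpha(\mu)<\infty\}$.
\end{thm}

\begin{thm}[Upper deviations for $\phi$]
\label{thm:upper}
Suppose that \Ha\ holds, and let $\lambda>M_\alpha(\nu)$.
\begin{itemize}
\item[(i)] Under \textbf{(T1)}, we have
$\PP(\phi_n\geq\lambda a_n)\leq e^{-c\gamma_nh(n)a_n}$ for $n$ large.
\item[(ii)] If $t$ is unbounded, we have
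$\PP(\phi_n\geq\lambda a_n)\geq e^{-C\gamma_nh(n)a_n}$ for $n$ large.
\end{itemize}
\end{thm}

\begin{thm}[LDP for $\phi$]
\label{thm:ldp}
Suppose that \Ha\ and \Hk\ hold. The sequence $(\phi_n/a_n)$ satisfies the large
deviation principle on $[0,\infty)$ with speed $a_n$ and with the good convex rate
function
$$J(\lambda)=\begin{cases}(K_\alpha(\lambda)-\kappa)_+&
\text{if }\lambda\leq\Phi_{\alpha,\kappa},\\
+\infty&\text{if }\lambda>\Phi_{\alpha,\kappa},\end{cases}$$
if and only if \textbf{(T2)} holds.
\end{thm}

\begin{thm}[LLN for $\phi$]
\label{thm:lln}
Under \Ha, \Hk\ and \textbf{(T1)}, $\phi_n/a_n\to\Phi_{\alpha,\kappa}$ almost
surely. If $(\log h(n))/a_n\to\infty$, then $\phi_n/a_n\to\delta/\|v\|_\infty$
almost surely.
\end{thm}

For instance, if $h(n)/n\to\infty$ and $\log h(n)=o(n^{d-1})$, then for every $F$
the limit of $\phi_n/a_n$ is $\min_{w\cdot v=1}\nu(w)$, and the rate of its lower
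deviations is $\min_{w\cdot v=1}I(w,\lambda)$.

\begin{rem}
Under an exponential moment \textbf{(T2)} follows from \Ha, so Theorem
\ref{thm:ldp} contains Corollary 3.14 and Theorem 3.17 of \cite{RT}. For $d=2$,
each of the two sufficient conditions of \cite{RT2b} implies \textbf{(T2)}. If
$\PP(t>x)=e^{-x^r}$ with $0<r<1$, the upper deviations have speed
$h(n)n^{r(d-1)}$, and \textbf{(T2)} means $h(n)\gg n^{(1-r)(d-1)}$. If
$\PP(t>x)=x^{-q}$ for $x\geq1$, they have speed $h(n)\log n$, and \textbf{(T2)}
means $h(n)\gg n^{d-1}/\log n$. In both examples the speed is valid for
$h(n)\gg\log n$. A dependence of the speed on the tail is also known for passage
times, see \cite{CN}.
\end{rem}

\begin{rem}
Take $v=(0,\dots,0,1)$ and $\kappa=0$. We obtain the answers to the three
questions of \cite[Remark 6.5]{RT}. The rate function of the lower deviations of
$\phi$ exists with no moment condition. It is always that of $\tau$. The
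corresponding large deviation principle may fail, and it holds exactly under
\textbf{(T2)}.
\end{rem}

\begin{rem}
It is conjectured in \cite[Remark 6.3]{RT} that the best trace for a cutset on the
sides of the cylinder is planar. At the level of rate functions, Proposition
\ref{prop:K}(ii) confirms this for tall cylinders. For $d=2$, Jensen's inequality
shows that affine functions $u$ are optimal for all $\alpha$, which gives back the
formulas of \cite{RT2a,RT2b}. This fails for $d=3$ and small $\alpha>0$. Let
$t\equiv1$, and let $v$ have positive coordinates, not all equal. Choose a unit
square $A$, with coordinates $(x_1,x_2)\in[-\frac12,\frac12]^2$, in which the
projection of $(1,1,1)$ reads $(\beta,\beta)$ with $\beta>0$. Then
$\nu(v-\nabla u)\geq\nu(v)-\beta(\partial_1u+\partial_2u)$, with equality for
small gradients. Affine functions give at least $\nu(v)-2\alpha\beta$, whereas
$u=\alpha\max(-1,\min(1,2x_1+2x_2))$ gives $\nu(v)-3\alpha\beta$.
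\end{rem}

\section{Cutsets along a polyhedral surface}
\label{sec:cut}

We build cutsets by pasting optimal cutsets of small cylinders along a surface,
and we stack many such layers, in the manner of \cite{RT,CT3,Theret}. We shall use
Theorem \ref{bg:tau} in the following form: for $0\leq\lambda<\lambda'$ and
$h(n)\to\infty$,
\begin{equation}
\label{eq:tau}
\limsup_{n\to\infty}\frac{\log\PP(\tau(nA,h(n))\leq\lambda a_n)}{a_n}
\leq-I(v,\lambda)\leq
\liminf_{n\to\infty}\frac{\log\PP(\tau(nA,h(n))\leq\lambda'a_n)}{a_n}.
\end{equation}

\subsection{Construction of a layer}

Let $u:A\to\RR$ be \emph{piecewise affine}: $u$ is continuous, and $A$ is divided
into finitely many convex polytopes $P_i$ on each of which $u$ is affine. Let
$w_i$ be the value of $v-\nabla u$ on $P_i$, and $\sigma_i=|w_i||P_i|$. The $i$-th
face of the surface
$$\Gamma_s=\{nx+(nu(x)+s)v:x\in A\}$$
is orthogonal to $w_i$ and has area $\sigma_in^{d-1}$. Given an integer $m$, a
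\emph{cell of type $i$} is a translate $X$ of $\cyl(mQ_{w_i},\sqrt m)$ by a vector
of $\ZZ^d$, with its top in the direction $w_i$. We write $\phi(X)$ for the flow
from its bottom to its top.

\begin{lem}
\label{lem:layer}
There is $C_0=C_0(d,A,u)$ with the following property. Let $m$ be large, let $n$
be large depending on $m$, and suppose that $n\|u\|_\infty+|s|+2m\leq h$. Then
there exist, independently of the capacities,
\begin{itemize}
\item a family of disjoint cells, at most $\sigma_i(n/m)^{d-1}$ of which have type
$i$,
\item a set $D_X$ of at most $C_0m^{d-1}$ edges in each cell $X$,
\item a set $W$ of at most $C_0n^{d-1}/\sqrt m$ edges,
\end{itemize}
all contained in $\Gamma_s+(-m,m)v$, such that for every subfamily $\mathcal G$ of
cells there is an admissible set $S$ in $\cyl(nA,h)$ with
$$\partial S\subset W\cup\bigcup_{X\notin\mathcal G}D_X\cup
\bigcup_{X\in\mathcal G}E_X,$$
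where $E_X$ is a set of edges of capacity $\phi(X)$.
\end{lem}

\begin{proof}
Tile the hyperplane of the $i$-th face by translates of $(m+4d)Q_{w_i}$. Keep the
tiles whose $m$-neighbourhood lies in $nP_i+\RR v$. For each of them, take the
cell of type $i$ centred at a lattice point nearest to the centre of the tile. For
$m$ large, these cells are at distance more than $1$ from each other. The kept
tiles lie in the face, which gives the bound on their number.

Let $S^0$ be the set of vertices of $\cyl(nA,h)$ strictly below $\Gamma_s$, and
$D_X=\partial_XS^0$. Let $W$ consist of the edges of $\partial S^0$ that are in no
cell, and of the edges having an endpoint within distance $1$ of the lateral
boundary of a cell. Every edge of $\partial S^0$ meets $\Gamma_s$, so
$\card D_X\leq Cm^{d-1}$. If such an edge is in no cell, it meets $\Gamma_s$
within distance $4d$ of the boundary of a kept tile, or within distance $Cm$ of
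the boundary of a face. Hence, with $C=C(d,A,u)$,
$$\card W\leq C\big(n^{d-1}/m+mn^{d-2}+(n/m)^{d-1}m^{d-2}\sqrt m\big),$$
which is at most $C_0n^{d-1}/\sqrt m$ for $n$ large. All these objects are within
distance $\sqrt m+2d$ of $\Gamma_s$. Since $u$ is Lipschitz, they lie in
$\Gamma_s+(-m,m)v$ for $m$ large.

For $X\in\mathcal G$, let $S_X$ be an optimal admissible set in $X$, and
$E_X=\partial_XS_X$. Let $S$ agree with $S_X$ in each $X\in\mathcal G$ and with
$S^0$ elsewhere. It is admissible. An edge of $\partial S$ in a cell belongs to
$D_X$ or to $E_X$, as required. Consider an edge of $\partial S$ that is in no
cell and has no endpoint within distance $1$ of a lateral boundary of a cell. Each
of its endpoints is outside the cells, or in the bottom or the top of a cell. At
such vertices $S$ agrees with $S^0$. So the edge belongs to $\partial S^0$, and
thus to $W$.
\end{proof}

\subsection{Stacking the layers}

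Suppose that $h(n)\to\infty$ and that, for some $\rho\in(0,1)$ and $n$ large,
\begin{equation}
\label{eq:room}
n\|u\|_\infty\leq(1-\rho)h(n).
\end{equation}
For fixed $m$ and $n$ large, we can apply Lemma \ref{lem:layer} with
\begin{equation}
\label{eq:layers}
s=2mj,\qquad j=1,\dots,N,\qquad N=\lfloor\rho h(n)/(8m)\rfloor.
\end{equation}
This gives $N$ disjoint \emph{layers}. We write $W_j$ for the set $W$ of the
$j$-th layer.

\begin{lem}
\label{lem:stack}
Suppose that $h(n)\to\infty$ and that \eqref{eq:room} holds. Let $\ell$ be equal
to a constant $\lambda_i\geq0$ on each $P_i$. Put $\lambda=\avg\ell$ and
$R=\avg I(v-\nabla u,\ell)$, and assume that $R<\infty$. For every $\eps>0$ there
is $c>0$ such that, for $n$ large,
$$\PP\big(\phi_n>(\lambda+\eps)a_n\big)\leq
\exp\big(-c\,h(n)\,e^{-(R+\eps)a_n}\big).$$
Consequently $\PP(\phi_n\leq(\lambda+\eps)a_n)\geq
\frac12\min\big(1,c\,h(n)e^{-(R+\eps)a_n}\big)$.
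\end{lem}

\begin{proof}
Fix $b$ with $F(b)\geq1/2$. By \eqref{eq:tau} and the inequality $\phi\leq\tau$,
for $m$ large a cell $X$ of type $i$ satisfies
\begin{equation}
\label{eq:cell}
\phi(X)\leq(\lambda_i+\eps/2)\,m^{d-1}/|w_i|
\end{equation}
with probability at least $\exp(-(I(w_i,\lambda_i)+\eps/2)m^{d-1}/|w_i|)$. Let
$\mathcal A_j$ be the event that \eqref{eq:cell} holds for all the cells of the
$j$-th layer and that $t(e)\leq b$ on $W_j$. The Harris--FKG inequality gives
$$\PP(\mathcal A_j)\geq2^{-C_0n^{d-1}/\sqrt m}\,e^{-(R+\eps/2)a_n}.$$
On $\mathcal A_j$, Lemma \ref{lem:layer} with all the cells in $\mathcal G$ gives
$\phi_n\leq(\lambda+\eps/2)a_n+bC_0n^{d-1}/\sqrt m$. Fix $m$ so large that
$\PP(\mathcal A_j)\geq e^{-(R+\eps)a_n}$ and that
$\phi_n\leq(\lambda+\eps)a_n$ on $\mathcal A_j$. The $N$ events $\mathcal A_j$ are
independent, which proves the first claim. The second follows from
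$1-e^{-x}\geq\frac12\min(1,x)$.
\end{proof}

\section{Properties of the rate function}
\label{sec:rate}

This section proves Proposition \ref{prop:K}. We use several times the following
case of the Fenchel--Moreau theorem. If $g:[0,\infty)\to[0,\infty]$ is convex,
non-increasing and not identically infinite, then for $\lambda\geq0$,
\begin{equation}
\label{eq:dual}
\sup_{\theta>0}\Big\{\inf_{\mu\geq0}\big(\theta\mu+g(\mu)\big)-\theta\lambda\Big\}
=\lim_{\mu\downarrow\lambda}g(\mu).
\end{equation}
In particular,
\begin{equation}
\label{eq:Idual}
I(w,\lambda)=\sup_{\theta>0}\{\psi_\theta(w)-\theta\lambda\}.
\end{equation}

\subsection{Convexity of $\psi_\theta$}

An admissible set becomes a competitor for $\tau(nA,h)$ once it is modified at the
vertices within distance $1$ of the lateral boundary of the cylinder. This affects
a deterministic set of at most $Cn^{d-2}h$ edges. Requiring their capacities to be
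at most a median of $F$, and using the Harris--FKG inequality, we get for $h\geq2$
and all $x$
\begin{equation}
\label{eq:compare}
\PP\big(\tau(nA,h)\leq x+Cn^{d-2}h\big)\geq
e^{-Cn^{d-2}h}\,\PP\big(\phi(nA,h)\leq x\big),\qquad C=C(d,A,F).
\end{equation}
The convexity in the next lemma is a weak triangle inequality, of the kind found
in \cite{Wouts,RT2b,DT1}. We prove it because we need it for every $F$ and $d$.

\begin{lem}
\label{lem:psi}
The functions $\psi_\theta$ and $\nu$ are seminorms, invariant under the lattice
symmetries, and $\psi_\theta\leq\theta\nu$. For every $\eps>0$ there is $\theta>0$
such that $\psi_\theta\geq(1-\eps)\theta\nu$.
\end{lem}

\begin{proof}
Invariance and positive homogeneity follow from the definitions. We first check
that
\begin{equation}
\label{eq:zero}
I(w,\lambda)=0\iff\lambda\geq\nu(w).
\end{equation}
We may assume that $|w|=1$. If $\lambda>\nu(w)$, Theorem \ref{bg:lln} and
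\eqref{eq:compare} give
$\PP(\tau(nQ_w,\sqrt n)\leq\lambda n^{d-1})\geq e^{-o(n^{d-1})}$, so
$I(w,\lambda)=0$ by \eqref{eq:tau}. Right-continuity extends this to
$\lambda=\nu(w)$. If $\lambda<\nu(w)$, the flow constant of the capacities
$\min(t(e),b)$ exceeds $\lambda$ for some $b$. Truncation can only decrease $I$,
so $I(w,\lambda)>0$ by Theorem \ref{bg:tau}. This proves \eqref{eq:zero}, and
hence $\psi_\theta\leq\theta\nu<\infty$.

Next we show that, if $w_1\cdot w_2>0$,
\begin{equation}
\label{eq:sub}
I(w_1+w_2,\lambda_1+\lambda_2)\leq I(w_1,\lambda_1)+I(w_2,\lambda_2).
\end{equation}
We may assume that the right-hand side $R$ is finite and that $w=w_1+w_2$ is a
unit vector. Put $p_i=w_i\cdot w>0$ and $g_i=w-w_i/p_i$. Then $p_1+p_2=1$, the
$g_i$ are orthogonal to $w$, and $p_1g_1+p_2g_2=0$. Take as basis a unit cube
orthogonal to $w$, with an edge parallel to $g_1$. For each $\eta>0$, there is a
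sawtooth function $u$ on this cube with $\|u\|_\infty\leq\eta$, whose gradient
equals $g_i$ on a union of strips of total measure $p_i$. Let
$\ell=\lambda_i/p_i$ on these strips. By homogeneity, the integral of
$I(w-\nabla u,\ell)$ is $R$. Lemma \ref{lem:stack} with $h(n)=2\eta n$, followed
by \eqref{eq:compare} and \eqref{eq:tau}, gives
$$I(w,\lambda_1+\lambda_2+\eps+2C\eta)\leq R+\eps+2C\eta,$$
where $C$ does not depend on $\eta$. Letting $\eps,\eta\to0$ yields
\eqref{eq:sub}.

By \eqref{eq:sub}, $\psi_\theta(w_1+w_2)\leq\psi_\theta(w_1)+\psi_\theta(w_2)$
when $w_1\cdot w_2>0$. Thus $\psi_\theta$ is convex near each non-zero point, and
therefore on each line avoiding $0$. It is convex on the lines through $0$ because
it is non-negative and positively homogeneous. So it is a seminorm.

For $0\leq\lambda<\nu(w)$ we have
$\psi_\theta(w)/\theta\geq\min(\lambda,I(w,\lambda)/\theta)$. By \eqref{eq:zero},
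$\psi_\theta/\theta$ therefore increases to $\nu$ as $\theta\downarrow0$. Hence
$\nu$ is a seminorm, and the convergence is uniform on the unit sphere by Dini's
theorem. On this sphere $\nu$ is either zero or bounded away from zero, which
gives the last claim.
\end{proof}

By \eqref{eq:Idual}, $I$ is jointly convex and lower semicontinuous on
$\{w:w\cdot v=1\}\times[0,\infty)$.

\subsection{The variational problem}

For $\alpha>0$, let $\mathcal U_\alpha$ be the set of piecewise affine functions
on $A$ with $\|u\|_\infty<\alpha$, and let $\mathcal U_0=\{0\}$. Under \Ha, every
$u\in\mathcal U_\alpha$ satisfies \eqref{eq:room} for some $\rho$.

\begin{lem}
\label{lem:M}
Let $f$ be a seminorm invariant under the lattice symmetries.
\begin{itemize}
\item[(a)] The infimum defining $M_\alpha(f)$ can be restricted to
$\mathcal U_\alpha$.
\item[(b)] The map $\alpha\mapsto M_\alpha(f)$ is continuous on $[0,\infty)$.
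\item[(c)] If $|w|\geq d$, then $f(w)\geq f(v)$. If $\alpha\geq d\diam(A)/2$, then
$M_\alpha(f)=\min_{w\cdot v=1}f(w)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Multiply $u$ by $1-\eps$, then approximate it uniformly and in $W^{1,1}$ by
smoothing and by interpolation on a fine triangulation. The integrals converge
because $f$ is Lipschitz.

(b) The map is finite, convex and non-increasing, so only $\alpha=0$ needs an
argument. Jensen's inequality gives
\begin{equation}
\label{eq:jensen}
\avg f(v-\nabla u)\geq f\Big(v-\avg\nabla u\Big),
\end{equation}
and $|\int_A\nabla u|\leq C\|u\|_\infty$. Thus
$f(v)-C\alpha\leq M_\alpha(f)\leq f(v)=M_0(f)$.

(c) Let $f_1=f(1,0,\dots,0)$. Averaging over sign changes gives
$f(w)\geq f_1\|w\|_\infty$, and the triangle inequality gives
$f(v)\leq f_1\sqrt d$. This proves the first claim. So $f$ attains its minimum on
$\{w\cdot v=1\}$ at some $w$ with $|v-w|\leq|w|\leq d$. By \eqref{eq:jensen},
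$M_\alpha(f)\geq f(w)$. Equality is attained by $u(x)=(v-w)\cdot(x-x_A)$, where
$x_A$ is the centre of $A$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:K}}

Define
$$G(\lambda)=\inf\Big\{\avg I(v-\nabla u,\ell):\ u\in\mathcal U_\alpha,\
\avg\ell\leq\lambda\Big\},$$
where $\ell\geq0$ is constant on each piece of some finite division of $A$ into
convex polytopes. The function $G$ is non-increasing and vanishes at $\nu(v)$. It
is convex, by the joint convexity of $I$ and since two divisions have a common
refinement. Optimizing $\ell$ on each polytope and using Lemma \ref{lem:M}(a), we
get $\inf_\mu(\theta\mu+G(\mu))=M_\alpha(\psi_\theta)$. Hence, by \eqref{eq:dual},
\begin{equation}
\label{eq:primal}
K_\alpha(\lambda)=\lim_{\mu\downarrow\lambda}G(\mu).
\end{equation}
So $K_\alpha$ is non-negative, convex, non-increasing and right-continuous. It
vanishes at $\lambda$ if and only if
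$\lambda\geq\sup_\theta M_\alpha(\psi_\theta)/\theta$, and this supremum is
$M_\alpha(\nu)$ by Lemma \ref{lem:psi}. This proves (i).

The identity $K_0=I(v,\cdot)$ is \eqref{eq:Idual}. The function
$g(\lambda)=\inf_{w\cdot v=1}I(w,\lambda)$ is convex and non-increasing. By Lemma
\ref{lem:M}(c) and \eqref{eq:Idual}, the infimum can be restricted to $|w|\leq d$.
It is therefore attained, and $g$ is lower semicontinuous, hence right-continuous.
If $\alpha\geq d\diam(A)/2$, Lemma \ref{lem:M}(c) gives the formula for
$M_\alpha(\nu)$, and also $\inf_\mu(\theta\mu+g(\mu))=M_\alpha(\psi_\theta)$. Then
$g=K_\alpha$ by \eqref{eq:dual}. This proves (ii).

In case (iii), the group of lattice symmetries fixing $v$ has $\RR v$ as its set
of common fixed vectors. If $w\cdot v=1$, the average of the images of $w$ under
this group is thus $v$, and $\psi_\theta(w)\geq\psi_\theta(v)$. By
\eqref{eq:jensen}, $M_\alpha(\psi_\theta)=\psi_\theta(v)$ for all $\alpha$, and we
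conclude by \eqref{eq:Idual}. \qed

\section{Lower large deviations for $\phi$}
\label{sec:lower}

In sections \ref{sec:cube} and \ref{sec:box} we bound the Laplace transform of the
least capacity of an interface in a bounded region. The scheme comes from the
Wulff construction \cite{Bod,Cerf,Wouts} and was applied to flows in
\cite{CT2,DT1}: one uses compactness, covers the interface by almost flat pieces,
and closes each piece along a well chosen section. Here the Harris--FKG inequality
pays for this last step, so that no moment is needed. In sections
\ref{sec:energy} and \ref{sec:window} we reduce a cylinder of any height to
bounded regions.

\subsection{An almost flat interface in a cube}
\label{sec:cube}

Fix $\theta>0$. For a unit vector $w$, consider the cube and the half-space
$$U(y,r,w)=y+\cyl(rQ_w,r/2),\qquad H(y,w)=\{x:(x-y)\cdot w<0\}.$$

\begin{lem}
\label{lem:local}
For every unit vector $w$ and every $\eps>0$, there is $\beta=\beta(w,\eps)>0$
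such that the following holds for $R$ large, uniformly in $y\in\RR^d$. Let
$U=U(y,R,w)$, and let $Y$ be the minimum of $V(\partial_US)$ over the sets
$S\subset\ZZ^d$ that differ from $H(y,w)$ at no more than $\beta R^d$ vertices of
$U$. Then
$$\EE e^{-\theta Y}\leq\exp\big(-(\psi_\theta(w)-\eps)R^{d-1}\big).$$
\end{lem}

\begin{proof}
Let $y'$ be a lattice point nearest to $y$, and $H'=H(y',w)$. For the integers
$p\in[(1-\sqrt\beta)R,R-2d]$, the cubes $U(y',p,w)$ lie in $U$. Let $\Sigma_p$ be
the inner boundary of $U(y',p,w)$, and $\tau_p$ the flow $\tau$ in this cube. It
has the law of $\tau(pQ_w,p/2)$, and
\begin{equation}
\label{eq:laplace}
\EE e^{-\theta\tau_p}\leq\exp\big(-(\psi_\theta(w)-o(1))p^{d-1}\big).
\end{equation}
Indeed, the values $\tau_p/p^{d-1}\geq\psi_\theta(w)/\theta$ contribute at most
$e^{-\psi_\theta(w)p^{d-1}}$. The other values are covered by finitely many
intervals $[j\eta,(j+1)\eta]$. By \eqref{eq:tau}, the contribution of each decays
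at rate at least $\theta j\eta+I(w,(j+1)\eta)\geq\psi_\theta(w)-\theta\eta$, and
$\eta>0$ is arbitrary.

For $R$ large, a competitor $S$ for $Y$ differs from $H'$ at no more than
$2\beta R^d$ vertices of $U$. A vertex belongs to at most two of the sets
$\Sigma_p$. So there is $p$ such that $D=(S\triangle H')\cap\Sigma_p$ satisfies
\begin{equation}
\label{eq:D}
\card D\leq5\sqrt\beta R^{d-1}.
\end{equation}
For a deterministic pair $(p,D)$ with $D\subset\Sigma_p$ satisfying \eqref{eq:D},
let $Y_{p,D}$ be the minimum of $V(\partial_US)$ over all the sets $S$ such that
$(S\triangle H')\cap\Sigma_p=D$. We have just seen that $Y\geq\min_{p,D}Y_{p,D}$.
For such a set $S$, the set $S\triangle D$ agrees with $H'$ on $\Sigma_p$. Hence
$\tau_p\leq Y_{p,D}+V(E_D)$, where $E_D$ is the set of edges touching $D$. Both
terms are non-decreasing in the capacities, so the Harris--FKG inequality gives
$$\EE e^{-\theta\tau_p}\geq\EE e^{-\theta Y_{p,D}}\,
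\big(\EE e^{-\theta t}\big)^{2d\card D}.$$
Therefore
$$\EE e^{-\theta Y}\leq\big(\EE e^{-\theta t}\big)^{-10d\sqrt\beta R^{d-1}}
\sum_{p,D}\EE e^{-\theta\tau_p}.$$
As $\card\Sigma_p\leq C(d)R^{d-1}$, for small $\beta$ the number of pairs $(p,D)$
is at most $R\exp(C\sqrt\beta\log(1/\beta)R^{d-1})$, with $C=C(d)$. We conclude
from \eqref{eq:laplace} by taking $\beta$ small.
\end{proof}

\subsection{Interfaces in a bounded box}
\label{sec:box}

Let $\Omega$ be a bounded open box, of any orientation. We use the following
classical facts, see \cite{Maggi}. A set $E$ of finite perimeter in $\Omega$ has a
reduced boundary $\partial^*E\subset\Omega$ with outer unit normal $n_E$. Its
perimeter is $\HH(\partial^*E)$, and
$\int_E\nabla\zeta=\int_{\partial^*E}\zeta\,n_E\,d\HH$ for Lipschitz functions
$\zeta$ with compact support in $\Omega$ (Gauss--Green formula). The sets of
perimeter at most $L$ form a compact family in $L^1(\Omega)$. Finally, by De
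Giorgi's theorem, if $y\in\partial^*E$, $w=n_E(y)$ and $U=U(y,r,w)$, then as
$r\to0$,
\begin{equation}
\label{eq:blowup}
\frac{\vol((E\triangle H(y,w))\cap U)}{r^d}\to0,\quad
\frac{\HH(\partial^*E\cap U)}{r^{d-1}}\to1,\quad
\frac1{r^{d-1}}\int_{\partial^*E\cap U}|n_E-w|\,d\HH\to0.
\end{equation}
We define the energy of $E$, and the rescaled version of a set $S\subset\ZZ^d$
seen from $z\in\RR^d$, by
$$\Psi(E)=\int_{\partial^*E}\psi_\theta(n_E)\,d\HH,\qquad
S_{n,z}=\tfrac1n\big(S+[-\tfrac12,\tfrac12)^d-z\big).$$

\begin{prop}
\label{prop:box}
Let $\mathcal F$ be a family of subsets of $\Omega$, closed in $L^1$, whose
perimeters in $\Omega$ are at most $L$. Let
$Y_{n,z}=\min\{V(\partial_{z+n\Omega}S):S_{n,z}\cap\Omega\in\mathcal F\}$, with
$\min\emptyset=\infty$. Then
$$\limsup_{n\to\infty}\ \sup_{z\in\RR^d}\ \frac1{n^{d-1}}
\log\EE e^{-\theta Y_{n,z}}\leq-\inf_{\mathcal F}\Psi.$$
\end{prop}

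\begin{proof}
Fix $\eps>0$ and $E\in\mathcal F$. By \eqref{eq:blowup} and the Vitali covering
theorem for $\HH$ \cite[Theorem 1.10]{Fal}, there are finitely many disjoint
closed cubes $U_k=U(y_k,r_k,w_k)\subset\Omega$ such that, with
$\beta_k=\beta(w_k,\eps)$,
$$\vol\big((E\triangle H(y_k,w_k))\cap U_k\big)\leq\beta_kr_k^d/4,\qquad
\HH(\partial^*E\cap U_k)\geq r_k^{d-1}/2,$$
$$\int_{\partial^*E\cap U_k}\psi_\theta(n_E)\,d\HH\leq
(\psi_\theta(w_k)+\eps)r_k^{d-1},\qquad
\int_{\partial^*E\setminus\bigcup_kU_k}\psi_\theta(n_E)\,d\HH\leq\eps.$$
In particular $\sum_kr_k^{d-1}\leq2L$, and
$\sum_k(\psi_\theta(w_k)-\eps)r_k^{d-1}\geq\Psi(E)-(1+4L)\eps$.

Let $\mathcal O_E$ be the open $L^1$ ball of centre $E$ and radius
$\min_k\beta_kr_k^d/4$ (radius $1$ if there is no cube). Let $Y^E_{n,z}$ be the
minimum of $V(\partial_{z+n\Omega}S)$ over the sets $S$ with
$S_{n,z}\cap\Omega\in\mathcal O_E$. Such a set differs from $H(z+ny_k,w_k)$ at no
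more than $\beta_k(nr_k)^d/2+O(n^{d-1})$ vertices of $z+nU_k$, uniformly in $z$.
For $n$ large, $Y^E_{n,z}$ is thus at least the sum of the variables of Lemma
\ref{lem:local} in the cubes $z+nU_k$. These variables are independent, so
$$\EE e^{-\theta Y^E_{n,z}}\leq\exp\big(-(\Psi(E)-(1+4L)\eps)n^{d-1}\big).$$
The compact family $\mathcal F$ is covered by finitely many balls $\mathcal O_E$,
and $e^{-\theta Y_{n,z}}$ is at most the sum of the corresponding variables
$e^{-\theta Y^E_{n,z}}$. Let $n\to\infty$, then $\eps\to0$.
\end{proof}

\subsection{Two lower bounds on the energy}
\label{sec:energy}

For $\eta\in(0,1/4)$, let $A'$ and $A''$ be the images of the relative interior of
$A$ under the homotheties of centre $x_A$ and ratios $1-\eta$ and $1-2\eta$. Sets
are considered up to null sets.

\begin{lem}
\label{lem:energy}
Let $E$ have finite perimeter in $\Omega$.
\begin{itemize}
\item[(a)] Let $\Omega=A'+(-\xi-1,\xi+1)v$ with $\xi>0$. If $E$ contains the
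points of $\Omega$ of height less than $-\xi$ and none of height more than $\xi$,
then $\Psi(E)\geq|A''|\,M_{\xi/(1-2\eta)}(\psi_\theta)$.
\item[(b)] Let $\Omega=A'+(0,k)v$ with $k\geq4$. If $E$ fills a proportion at
least $1-\eta$ of $A'+(0,2)v$ and at most $\eta$ of $A'+(k-2,k)v$, then
$\Psi(E)\geq(1-2\eta)|A'|\,M_\infty(\psi_\theta)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\pi$ be the orthogonal projection on the hyperplane of $A$.

(a) Put $u(x)=-\xi+\int_{-\xi}^\xi\mathbf 1_E(x+sv)\,ds$, so that $|u|\leq\xi$.
Let $\chi$ be smooth, compactly supported in $(-\xi-1,\xi+1)$ and equal to $1$ on
$[-\xi,\xi]$. For $\zeta\in C_c^\infty(A')$, the Gauss--Green formula applied to
$x+sv\mapsto\zeta(x)\chi(s)$ gives
$$\int_{\partial^*E}\zeta(\pi y)\,n_E(y)\,d\HH(y)
=v\int_{A'}\zeta+\int_{A'}u\,\nabla\zeta.$$
Let $\omega\geq0$ be a mollifier on $v^\perp$ with small support, and
$\bar u=\omega*u$. Taking $\zeta=\omega(x-\cdot)$ for $x\in A''$, we obtain
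$$v-\nabla\bar u(x)=\int_{\partial^*E}\omega(x-\pi y)\,n_E(y)\,d\HH(y).$$
Apply the seminorm $\psi_\theta$ and integrate in $x$. This gives
$\int_{A''}\psi_\theta(v-\nabla\bar u)\leq\Psi(E)$. It remains to test
$M_{\xi/(1-2\eta)}$ with the function
$x\mapsto\bar u(x_A+(1-2\eta)(x-x_A))/(1-2\eta)$.

(b) By Lemma \ref{lem:M}(c) and homogeneity,
$\psi_\theta(w)\geq M_\infty(\psi_\theta)\,w\cdot v$ for all $w\in\RR^d$. Let
$\chi(s)=\min(s/2,1,(k-s)/2)$, and let $\zeta\in C_c^\infty(A')$ take values in
$[0,1]$. The Gauss--Green formula applies to $\zeta\chi$, as one sees by replacing
$\chi$ with $(\chi-\eps)_+$ and letting $\eps\to0$. Therefore
$$\Psi(E)\geq M_\infty(\psi_\theta)\int_{\partial^*E}\zeta\chi\;n_E\cdot v\,d\HH
=M_\infty(\psi_\theta)\int_E\zeta\chi'.$$
As $\zeta\uparrow1$, the last integral tends to
$\int_E\chi'\geq(1-\eta)|A'|-\eta|A'|$.
\end{proof}

\subsection{Localization of a cutset}
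\label{sec:window}

Let $\mathcal E_n(L,\lambda)$ be the event that some admissible set $S$ in
$\cyl(nA,h(n))$ satisfies $\card\partial S\leq Ln^{d-1}$ and
$V(\partial S)\leq\lambda a_n$.

\begin{prop}
\label{prop:window}
Suppose that \Ha\ holds. Let $L,\lambda\geq0$ and $r<K_\alpha(\lambda)$. For $n$
large, $\mathcal E_n(L,\lambda)$ is contained in a union of at most $h(n)$ events,
each of probability at most $e^{-ra_n}$.
\end{prop}

\begin{proof}
Choose $\theta$ with $M_\alpha(\psi_\theta)>r+\theta\lambda$. Let $\eta$ be small,
to be fixed below. Given $S$ as in the definition of $\mathcal E_n(L,\lambda)$,
let $\bar S$ be the union of $S$ and of all the vertices of $\ZZ^d$ of height less
than $-h(n)$. Since $S$ is admissible, an edge leaving the cylinder through its
bottom has both endpoints in $\bar S$, and an edge leaving it through its top has
none. So for $n$ large, every edge within distance $d$ of $nA'+\RR v$ with exactly
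one endpoint in $\bar S$ belongs to $\partial S$. It follows that $\bar S_{n,0}$
has perimeter at most $L$ in $A'+\RR v$, and that
$V(\partial_U\bar S)\leq\lambda a_n$ for every $U\subset nA'+\RR v$.

If $\Omega$ and $\mathcal F$ are as in Proposition \ref{prop:box} and
\begin{equation}
\label{eq:goal}
\inf_{\mathcal F}\Psi>(r+\theta\lambda)|A|,
\end{equation}
then Markov's inequality gives $\PP(Y_{n,z}\leq\lambda a_n)\leq e^{-ra_n}$ for $n$
large, uniformly in $z$. We cover $\mathcal E_n(L,\lambda)$ by events of this
form.

\emph{Case $\alpha<\infty$.} Let $\xi=\alpha+\eta$, and let $\mathcal F$ consist
of the sets of Lemma \ref{lem:energy}(a) with perimeter at most $L$. By Lemma
\ref{lem:M}(b), \eqref{eq:goal} holds for $\eta$ small. For $n$ large,
$\bar S_{n,0}\cap\Omega\in\mathcal F$. Thus
$\mathcal E_n(L,\lambda)\subset\{Y_{n,0}\leq\lambda a_n\}$.

\emph{Case $\alpha=\infty$.} For an integer $k\geq4$, let $\Omega_k=A'+(0,k)v$,
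and let $\mathcal F_k$ consist of the sets of Lemma \ref{lem:energy}(b) with
perimeter at most $L$. Fix $\eta$ so small that \eqref{eq:goal} holds for all
these families. Call $j\in\ZZ$ \emph{full} if $\bar S_{n,0}$ fills a proportion at
least $1-\eta$ of the block $A'+(j,j+2)v$, \emph{empty} if this proportion is at
most $\eta$, and \emph{mixed} otherwise. By the relative isoperimetric inequality
in a box, the perimeter of $\bar S_{n,0}$ in a mixed block is at least some
$c(\eta,A)>0$. A point lies in at most two blocks, so there are at most
$k_0=2L/c(\eta,A)$ mixed indices.

The indices $j\leq-h(n)/n-3$ are full and the indices $j\geq h(n)/n+1$ are empty.
Let $j_2$ be the smallest empty index, and $j_1$ the largest full index below
$j_2$. All the indices between them are mixed. Also $j_2\geq j_1+2$, because
consecutive blocks share half of their volume and $\eta<1/4$. Hence
$k=j_2-j_1+2$ lies in $[4,k_0+3]$, and $|j_1|\leq h(n)/n+4$. With $z=nj_1v$ we
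have $\bar S_{n,z}\cap\Omega_k\in\mathcal F_k$, so the corresponding variable
$Y_{n,z}$ is at most $\lambda a_n$. Only boundedly many families $\mathcal F_k$
occur, and the number of possible pairs $(j_1,k)$ is at most $Ch(n)/n\leq h(n)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

For the first inequality we may assume that $K_\alpha(\lambda)>0$. Then
$M_\alpha(\nu)>0$, so $F(0)<1-p_c(d)$. Let $E$ be the cutset of Theorem
\ref{bg:zhang}. The vertices joined to the bottom by a path in the cylinder
avoiding $E$ form an admissible set $S$ with $\partial S\subset E$. So for
$L\geq\lambda|A|/\eps_0$, $r<K_\alpha(\lambda)$ and $n$ large,
$$\PP(\phi_n\leq\lambda a_n)\leq
\PP(\mathcal E_n(L,\lambda))+C_1h(n)e^{-C_2Ln^{d-1}}
\leq h(n)\big(e^{-ra_n}+C_1e^{-C_2Ln^{d-1}}\big).$$
Let $n\to\infty$, then $L\to\infty$ and $r\uparrow K_\alpha(\lambda)$. The upper
limit in the theorem is at most $\kappa-K_\alpha(\lambda)$, and it is also at most
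$0$.

For the second inequality we may assume that $K_\alpha(\lambda)<\infty$. Let
$0<2\eps\leq\lambda'-\lambda$. By \eqref{eq:primal},
$G(\lambda+\eps)\leq K_\alpha(\lambda)$. So there are $u\in\mathcal U_\alpha$ and
$\ell$ with $\avg\ell\leq\lambda+\eps$ and
$\avg I(v-\nabla u,\ell)\leq K_\alpha(\lambda)+\eps$. Lemma \ref{lem:stack} gives,
under \Ha\ alone and for $n$ large,
\begin{equation}
\label{eq:double}
\PP(\phi_n>\lambda'a_n)\leq
\exp\big(-c\,h(n)\,e^{-(K_\alpha(\lambda)+2\eps)a_n}\big).
\end{equation}
Under \Hk, the lower limit in the theorem is therefore at least
$-(K_\alpha(\lambda)+2\eps-\kappa)_+$. Let $\eps\to0$. \qed

\section{Upper large deviations for $\phi$}
\label{sec:upper}

We now prove Theorem \ref{thm:upper}. Under an exponential moment, a bound of
volume order is obtained by applying Cram\'er's theorem in each layer
\cite{Theret,CT3}. The idea of moving a cutset around the subcritical clusters of
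large capacities is taken from \cite{RT18}. The exact speed comes from doing this
only for the clusters below a size of order $1/\gamma_n$, and from estimating the
total cost over all the layers at once.

\subsection{Proof of the upper bound}

\emph{Choice of the surface.} By Lemma \ref{lem:M}(a), there are
$u\in\mathcal U_\alpha$ and $\eps>0$ such that, in the notation of section
\ref{sec:cut},
\begin{equation}
\label{eq:eps}
\sum_i\sigma_i\big(\nu(w_i/|w_i|)+\eps\big)\leq\lambda|A|-3\eps.
\end{equation}
Take $\rho$ as in \eqref{eq:room} and the $N$ layers \eqref{eq:layers}. The
integer $m$ will be fixed last. A cell $X$ of type $i$ is \emph{good} if
$\phi(X)\leq(\nu(w_i/|w_i|)+\eps)m^{d-1}$, and \emph{bad} otherwise. The cells are
bad independently, each with probability at most some $q_m$, and $q_m\to0$ by
Theorem \ref{bg:lln}.

Let $B_j$ be the union of $W_j$ and of the sets $D_X$ over the bad cells of the
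$j$-th layer. The sets $B_j$ are disjoint. They lie in the deterministic set $D$
formed by all the $W_j$ and all the $D_X$, and
$$\card D\leq C_3Nn^{d-1},\qquad C_3=C_0(1+\sigma),\qquad\sigma=\sum_i\sigma_i.$$
Apply Lemma \ref{lem:layer} with $\mathcal G$ the family of good cells. By
\eqref{eq:eps}, we get admissible sets $S_j$ such that
\begin{equation}
\label{eq:Sj}
V(\partial S_j\setminus B_j)\leq\lambda a_n-3\eps n^{d-1}.
\end{equation}

\emph{Truncation.} Let $\tilde t(e)=\min(t(e),\lambda a_n)$, and let $\tilde V$ be
the corresponding capacity of a set of edges. If $\phi_n\geq\lambda a_n$, then
$\tilde V(\partial S)\geq\lambda a_n$ for every admissible $S$. Put
$\Lambda=\max(1,\lambda|A|)$. For $0\leq x<\lambda a_n$ we have
$x/\Lambda\leq n^{d-1}$, so \eqref{eq:gamma} gives
$\PP(\tilde t>x)\leq e^{1-\gamma_nx/\Lambda}$. This also holds trivially for
$x\geq\lambda a_n$. Integrating, we get
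$\EE e^{\gamma_n\tilde t/(2\Lambda)}\leq1+e<4$.

Let $\Delta=\Delta(d)$ be such that a given edge lies in at most $\Delta^k$
connected sets of $k$ edges. Fix $b\geq1$ such that $p=\PP(t>b)$ satisfies
$2\Delta\sqrt p\leq e^{-2}$, and put $b'=4db$. Let
$$\theta=c_1\gamma_n,\qquad k_n=\min\Big(\frac{\rho h(n)}4,\frac1{b'\theta}\Big),$$
where $0<c_1\leq1/(4\Lambda)$ will be chosen below. By the Cauchy--Schwarz
inequality,
\begin{equation}
\label{eq:heavy}
\EE\big(e^{\theta\tilde t}\,\mathbf 1_{t>b}\big)\leq2\sqrt p.
\end{equation}

\emph{Going around the small clusters.} An edge is \emph{heavy} if $t(e)>b$. A
\emph{cluster} is a connected component of the set of heavy edges in the cylinder.
It is \emph{small} if it has at most $k_n$ edges, and \emph{large} otherwise. Let
$S'_j$ be obtained by adding to $S_j$ the vertices of all the small clusters that
contain an edge of $B_j$. The added vertices have height at most
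$(1-\rho/2)h(n)+m$, so $S_j'$ is admissible for $n$ large.

At most $4dk$ edges touch an added cluster with $k$ edges. Those that belong to
$\partial S_j'$ are not heavy, since otherwise they would be in the cluster and
have both endpoints in $S'_j$. All the other edges of $\partial S'_j$ belong to
$\partial S_j$, and a heavy edge of $\partial S'_j\cap B_j$ lies in a large
cluster. With \eqref{eq:Sj}, this gives
$$\tilde V(\partial S_j')\leq\lambda a_n-3\eps n^{d-1}+b\card B_j
+\sum_{\substack{\CC\text{ small}\\ \CC\cap B_j\neq\emptyset}}b'\card\CC
+\sum_{\CC\text{ large}}\tilde V(\CC\cap B_j).$$
We sum over $j$. Let $r$ be an integer, to be chosen. At most $\card B_j$ clusters
meet $B_j$, so the small clusters with at most $r$ edges contribute at most
$b'r\sum_j\card B_j$. Any cluster $\CC$ meets at most $\card\CC$ of the disjoint
sets $B_j$. Hence, on the event $\{\phi_n\geq\lambda a_n\}$,
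\begin{equation}
\label{eq:split}
3\eps Nn^{d-1}\leq(b+b'r)\sum_{j=1}^N\card B_j+Z.
\end{equation}
Here $Z$ is the sum of $f(\CC)$ over the clusters meeting $D$, where for a set
$\CC$ of $k$ edges,
$$f(\CC)=b'k^2\,\mathbf 1_{r<k\leq k_n}+\tilde V(\CC)\,\mathbf 1_{k>k_n}.$$

\emph{Estimate of $Z$.} Expand
$e^{\theta Z}=\prod_\CC\big(1+(e^{\theta f(\CC)}-1)\big)$. The result is at most
the sum, over all the families of pairwise disjoint connected sets of edges $\CC$
meeting $D$, of the product of the variables
$(e^{\theta f(\CC)}-1)\mathbf 1_{\{\text{all edges of }\CC\text{ are heavy}\}}$.
Within a family these variables are independent. Using $1+x\leq e^x$ and
\eqref{eq:heavy}, we obtain
$$\log\EE e^{\theta Z}\leq\card D\,\Big(\sum_{r<k\leq k_n}(\Delta p)^k
\big(e^{\theta b'k^2}-1\big)+\sum_{k>k_n}(2\Delta\sqrt p)^k\Big).$$
For $k\leq k_n$ we have $\theta b'k^2\leq k$, so
$e^{\theta b'k^2}-1\leq\theta b'k^2e^k$. The second sum is at most $2e^{-2k_n}$.
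By the inequality $e^{-x}\leq2/x^2$, this is at most
$2e^{-\rho h(n)/2}+(b'\theta)^2$. Since $\Delta p\leq e^{-2}$ and
$\theta\leq c_1$, we get
$$\log\EE e^{\theta Z}\leq\theta\,C_3Nn^{d-1}\Big(b'\sum_{k>r}k^2e^{-k}
+b'^2c_1+\frac{2e^{-\rho h(n)/2}}{c_1\gamma_n}\Big).$$
The last term tends to $0$ by \textbf{(T1)}. We fix $r$ large and $c_1$ small,
\emph{independently of $m$}, so that the bracket is at most $\eps/C_3$ for $n$
large. Markov's inequality gives
\begin{equation}
\label{eq:Z}
\PP(Z\geq2\eps Nn^{d-1})\leq\exp(-\eps c_1\gamma_nNn^{d-1}).
\end{equation}

\emph{Estimate of the bad cells.} If $\mathcal N$ is the total number of bad
cells, then
$$\sum_j\card B_j\leq C_0Nn^{d-1}/\sqrt m+C_0m^{d-1}\mathcal N.$$
Put $c_2=\eps/(2C_0(b+b'r))$, and fix $m$ so large that $1/\sqrt m\leq c_2$ and
$2^\sigma q_m^{c_2}\leq e^{-1}$. The inequality
$(b+b'r)\sum_j\card B_j\geq\eps Nn^{d-1}$ then forces
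$\mathcal N\geq c_2N(n/m)^{d-1}$. There are at most $\sigma N(n/m)^{d-1}$ cells,
so a union bound over the sets of cells shows that this has probability at most
$$\big(2^\sigma q_m^{c_2}\big)^{N(n/m)^{d-1}}\leq e^{-N(n/m)^{d-1}}.$$
As $N\geq c\,h(n)$ and $\gamma_n\leq1$, this estimate, \eqref{eq:split} and
\eqref{eq:Z} give $\PP(\phi_n\geq\lambda a_n)\leq2e^{-c\gamma_nh(n)a_n}$. The
factor $2$ can be dropped by decreasing $c$, because
$\gamma_nh(n)a_n\geq|A|h(n)\to\infty$. This proves Theorem \ref{thm:upper}(i).
\qed

\subsection{Proof of the lower bound}

Consider the lines parallel to $v$ through the points of a grid of mesh $4d$ in
$nA$ that are at distance at least $2d$ from the boundary of $nA$. Follow each
line, within distance $d$, by a lattice path. For $n$ large, this gives at least
$c_3n^{d-1}$ disjoint paths in the cylinder from its bottom to its top, each with
at most $Ch(n)$ edges, for some $c_3\in(0,1)$.

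Put $x_*=(\lambda|A|+1)/c_3>1$. We claim that for $n$ large there is
$x_n\in[x_*,n^{d-1}]$ such that
$$\PP(t>x_n)\geq e^{-C\gamma_nx_n}.$$
If $2\gamma_nx_*\geq1$, take $x_n=x_*$, and note that $\PP(t>x_*)>0$ since $t$ is
unbounded. Otherwise $2\gamma_n<1$, and the maximality of $\gamma_n$ gives
$x_n\leq n^{d-1}$ with $\PP(t>x_n)>e^{1-2\gamma_nx_n}$. This inequality forces
$x_n>1/(2\gamma_n)>x_*$, and the claim is proved.

Let $k=\lceil\lambda a_n/x_n\rceil$. Then
$k\leq(\lambda|A|+1)n^{d-1}/x_n\leq c_3n^{d-1}$, so we can select $k$ of the
paths. If all their edges have capacity more than $x_n$, then
$\phi_n\geq kx_n\geq\lambda a_n$. This event has probability at least
$\exp(-C\gamma_nx_nkh(n))\geq\exp(-C\gamma_nh(n)a_n)$, which proves Theorem
\ref{thm:upper}(ii). \qed

\section{Large deviation principle and law of large numbers}
\label{sec:final}

We write $\Phi=\Phi_{\alpha,\kappa}$ and $K=K_\alpha$. Since $K$ is convex and
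vanishes for large arguments,
\begin{equation}
\label{eq:strict}
0<K(\mu)<\infty\ \text{ and }\ \lambda>\mu\quad\Longrightarrow\quad
K(\lambda)<K(\mu).
\end{equation}
In particular, if $\kappa>0$, then $K(\lambda)<\kappa$ for every $\lambda>\Phi$.
In this case \eqref{eq:double} gives, for every $\lambda'>\Phi$ and $n$ large,
\begin{equation}
\label{eq:kappa}
\PP(\phi_n\geq\lambda'a_n)\leq\exp(-e^{ca_n}).
\end{equation}

\subsection{Proof of Theorem \ref{thm:ldp}}

By Proposition \ref{prop:K}, $J$ is convex and lower semicontinuous. It is
infinite outside $[0,\Phi]$, so it is a good rate function, and $J(\Phi)=0$.

Suppose that \textbf{(T2)} holds. By Theorem \ref{thm:upper}(i) if $\kappa=0$, and
by \eqref{eq:kappa} if $\kappa>0$,
\begin{equation}
\label{eq:super}
\lim_{n\to\infty}\frac1{a_n}\log\PP(\phi_n\geq\lambda a_n)=-\infty
\qquad\text{for all }\lambda>\Phi.
\end{equation}
The upper bound is trivial for a closed set containing $\Phi$. For any other
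closed set, the part above $\Phi$ is negligible by \eqref{eq:super}. The part
below $\Phi$, if it is not empty, has a largest element $\lambda$, at which $J$ is
minimal. Theorem \ref{thm:lower} applied at $\lambda$ gives the upper bound.

For the lower bound, let $J(\lambda)<\infty$ and $\eps>0$. Then
$$\PP\big(|\phi_n/a_n-\lambda|\leq\eps\big)\geq
\PP\big(\phi_n\leq(\lambda+\eps)a_n\big)-\PP\big(\phi_n\leq(\lambda-\eps)a_n\big).$$
By Theorem \ref{thm:lower}, the first term is at least
$e^{-(J(\lambda)+o(1))a_n}$. The second is zero if $\lambda<\eps$. Otherwise it
decays at rate at least $K(\lambda-\eps)-\kappa$. This rate is positive because
$\lambda-\eps<\Phi$. It is also larger than $K(\lambda)-\kappa$, either because it
is infinite or by \eqref{eq:strict}. So it is larger than $J(\lambda)$, and the
second term is negligible. This proves the large deviation principle.

Suppose now that \textbf{(T2)} fails. Then $\gamma_nh(n)$ is bounded along a
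subsequence. So $\inf_n\gamma_n=0$, and $t$ is unbounded. For
$\lambda>M_\alpha(\nu)\geq\Phi$, Theorem \ref{thm:upper}(ii) gives
$\PP(\phi_n\geq\lambda a_n)\geq e^{-Ca_n}$ along this subsequence. The large
deviation upper bound thus fails for the closed set $[\lambda,\infty)$, on which
$J$ is infinite. \qed

\subsection{Proof of Theorem \ref{thm:lln}}

Suppose first that \Ha, \Hk\ and \textbf{(T1)} hold. For $\lambda<\Phi$, the
probabilities $\PP(\phi_n\leq\lambda a_n)$ are summable by Theorem
\ref{thm:lower}. For $\lambda>\Phi$, the probabilities
$\PP(\phi_n\geq\lambda a_n)$ are summable by \eqref{eq:kappa} if $\kappa>0$. If
$\kappa=0$, they are summable by Theorem \ref{thm:upper}(i), because
$\gamma_nh(n)n^{d-1}/\log n\to\infty$. Indeed, this limit is clear along the
integers $n$ such that $\gamma_n\geq n^{-1/2}$. Along the others, \textbf{(T1)}
gives $h(n)/\log n\to\infty$, while $\gamma_nn^{d-1}\geq1$. We conclude by the
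Borel--Cantelli lemma.

Suppose now that $(\log h(n))/a_n\to\infty$, so that \Ha\ holds with
$\alpha=\infty$. Note that $\min_{w\cdot v=1}\|w\|_1=1/\|v\|_\infty$. By Theorem
\ref{bg:tau} and Proposition \ref{prop:K}(ii), $K_\infty(\lambda)$ is finite for
$\lambda>\delta/\|v\|_\infty$. Hence \eqref{eq:double} and the Borel--Cantelli
lemma give $\limsup\phi_n/a_n\leq\delta/\|v\|_\infty$ almost surely.

Conversely, $\phi_n\geq\delta\phi_n^1$, where $\phi^1_n$ is the flow for the
capacities $t\equiv1$. For these capacities $M_\infty(\nu)=1/\|v\|_\infty$. Given
$0\leq\lambda<1/\|v\|_\infty$, we may thus apply Proposition \ref{prop:window} to
them, with $L=\lambda|A|$ and some $r>0$. For $n$ large, the event
$\{\phi^1_n\leq\lambda a_n\}$ is covered by finitely many events of probability
less than $1$. The capacities being deterministic, these events have probability
$0$. So $\phi_n^1>\lambda a_n$ for $n$ large, and
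$\liminf\phi_n/a_n\geq\delta/\|v\|_\infty$ almost surely. \qed

\end{document}
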